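# A Realizable Bruggeman Formula for Strongly Nonlinear Composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an effective medium equation for two-phase power-law composites, in any dimension $d\ge2$ and for any nonlinearity exponent $\kappa>-1$. Each phase enters through a nonlinear impurity in a nonlinear host, and the shape of the impurity is fixed by the concentration of the other phase. We prove that (i) the equation reduces to Bruggeman's for $\kappa=0$, (ii) it is exact to second order in the contrast, (iii) one version of it has the exact dilute limit of spheres, (iv) its percolation threshold is $1/d$ for every $\kappa$, with exponents $t=1$ and $s=1+\kappa$, and (v) its solution is the exact susceptibility of a hierarchical composite. The critical amplitudes are given explicitly.

---

Effective medium approximations (EMA) have long been the working tool for transport in mixtures [1–3]. For linear media the standard one is Bruggeman's [4]. It is correct at weak contrast and at low concentration, it has a percolation threshold, and it is the exact conductivity of a hierarchical composite [5,6]. Nonlinear media are of two kinds. A weak nonlinearity perturbs the linear problem. A strong nonlinearity does not, and the model case is the power law
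$$j=\chi|E|^\kappa E,\qquad \kappa>-1. \tag{1}$$

We consider two phases of susceptibilities $\chi_1,\chi_2$ and volume fractions $p$ and $q=1-p$. Near the threshold $p_c$, the effective susceptibility is described by two exponents [7]:
$$\chi_e\sim(p-p_c)^{t}\quad(\chi_2=0),\qquad \chi_e\sim(p_c-p)^{-s}\quad(\chi_1=\infty). \tag{2}$$
We ask five things of an EMA. The first four are taken from Barthélémy [8].

(i) It reduces to Bruggeman's equation for $\kappa=0$.

(ii) It reproduces the second-order weak-contrast expansion of Ref. [9].

(iii) It reproduces the dilute limit of spheres.

(iv) Its threshold does not depend on $\kappa$. It should also obey planar duality [7] and allow $s\ne t$, as series and simulations suggest [10,11].

(v) It is realizable, that is, exact for some microstructure. It then cannot violate a bound.

Earlier work falls into two classes. The first replaces the material by a linear comparison composite. The variational estimate [12,13] has a fixed threshold but fails (ii), and the tangent second-order estimate [14] restores (ii). By including field fluctuations, Pellegrini [15] and Ponte Castañeda [16] obtained (i), (ii) and a fixed threshold together; the exponents of Ref. [15] are $s=t=1+\kappa/2$. These theories do not solve the nonlinear one-sphere problem required by (iii), and they are not known to be realizable.

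The second class places an impurity in the effective medium. Bergman's scheme [17,18] uses a sphere and gives $t=1+\kappa$ and $s=1$, with a threshold that depends on $\kappa$. Ref. [8] linearizes the host and obtains an analytical formula with the same exponents. It satisfies (i) and (ii) but not (iii), and its threshold for $d=2$ is $1/(\kappa+2)$. Realizable nonlinear estimates have been built from sequential laminates [19,20]. The closest to the present work is the iterated homogenization of Idiart and Ponte Castañeda [21].

To our knowledge, these schemes keep the same impurity at all concentrations, and no existing EMA satisfies (i)–(v). We give one that does. The laminates and the iterative construction come from Refs. [5,6,19–22], and Bruggeman equations with nonspherical particles are also known [23]. The new ingredient is a rule that changes the two shapes with $p$. It leaves the linear equation unchanged, and it makes the threshold a consequence of geometry.

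---

We write $r=\kappa+2$, $\gamma=\kappa+1$, $r'=r/\gamma$ and $w(E)=|E|^r$. Up to a factor $1/r$, the effective energy of a periodic composite is
$$W(E_0)=\min_{u\ \mathrm{periodic}}\ \overline{\chi(y)\,|E_0+\nabla u|^r}, \tag{3}$$
where the bar is the cell average. We say that $\chi_e$ is *realized* if there is a sequence of periodic microstructures whose concentration tends to $p$ and whose energy tends to $\chi_e w$, uniformly on the unit sphere.

We use three standard facts about convex local energies bounded above and below by multiples of $w$ [3,24]:

- The effective energy increases with the local energy.
- If a constituent is itself a periodic composite on a scale tending to zero, it may be replaced by its effective energy (reiterated homogenization).
- The energy of a simple laminate is the minimum over fields that are uniform in each layer and jump only along the normal.

Take a host of susceptibility 1 in a unit applied field $e$. Let $x$ be the susceptibility of the impurity (Ref. [8] uses the inverse ratio). Brackets $\langle\cdot\rangle$ denote the uniform average over $e$. Define
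$$D(\xi)=|e+\xi|^r-1-r\,e\cdot\xi\ \ge0 . \tag{4}$$
Near the origin, $D(\xi)=\frac r2\,\xi\cdot A\xi+O(|\xi|^3)$, where $A=1+\kappa\,e\otimes e$ is positive definite. For all $\xi$, $D(\xi)$ lies between two positive multiples of $\varphi(|\xi|)$, where $\varphi(z)=\int_0^z v(1+v)^\kappa dv$ is convex and satisfies $\varphi(2z)\le C\varphi(z)$.

Our first impurity is a laminate. Its shape is a list $L_1\ge\dots\ge L_m>0$ of sum 1, with $m\le d$, completed by $L_{m+1}=\dots=L_d=0$. Put $\Lambda_j=L_j+\dots+L_m$. Choose an orthonormal frame $n_1,\dots,n_d$ and write $e_i=e\cdot n_i$.

Let $C_1$ be the pure impurity phase. For $j<m$, let $C_{j+1}$ be the laminate of normal $n_j$ made of $C_j$, in proportion $\Lambda_{j+1}/\Lambda_j$, and of the host. Then $C_j$ contains a fraction $\Lambda_j$ of impurity phase. Its energy is given by $W_1=xw$ and
$$W_{j+1}(E)=\min_{a_j}\Big[\frac{\Lambda_{j+1}}{\Lambda_j}W_j(E+a_jn_j)+\frac{L_j}{\Lambda_j}\,w\Big(E-\frac{\Lambda_{j+1}}{L_j}a_jn_j\Big)\Big]. \tag{5}$$

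Finally, insert layers of $C_m$ with normal $n_m$ into the host, in proportion $\theta=\eta/L_m$. The impurity phase then has concentration $\eta$. If the field in these layers is $e+a_mn_m$, the surrounding host contributes
$$1-\theta-\theta r a_me_m+(1-\theta)\,D\Big(-\frac{\theta a_m}{1-\theta}\,n_m\Big).$$
The last term is nonnegative, and it is $O(\theta^2)$ for bounded $a_m$. The energy is therefore
$$1+\eta\,g_L(x,e)+o(\eta), \tag{6}$$
uniformly in $e$ and for $x$ in compact subsets of $(0,\infty)$. Here $g_L=L_m^{-1}\min_{a_m}[W_m(e+a_mn_m)-1-ra_me_m]$. Unfolding (5) gives
$$g_L(x,e)=\min_{a\in\mathbb R^m}\Big\{(x-1)|e+\xi_1|^r+D(\xi_1)+\sum_{j=1}^{m-1}\frac{L_j}{\Lambda_j\Lambda_{j+1}}D(\zeta_j)\Big\}, \tag{7}$$
where
$$\xi_j=\sum_{i=j}^m a_in_i,\qquad \zeta_j=\xi_{j+1}-\frac{\Lambda_{j+1}}{L_j}a_jn_j .$$
This is a convex minimization in at most $d$ real variables, and $g_L$ is continuous in $(x,e)$. Random orientation of the frame gives $f_L(x)=\langle g_L(x,e)\rangle$.

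For any quadratic form $Q$, expanding the squares gives
$$\frac{Q(\xi_j)}{\Lambda_j}+\frac{L_j\,Q(\zeta_j)}{\Lambda_j\Lambda_{j+1}}=\frac{Q(\xi_{j+1})}{\Lambda_{j+1}}+\frac{a_j^2Q(n_j)}{L_j}.$$
Summing over $j$, we obtain
$$Q(\xi_1)+\sum_{j<m}\frac{L_j}{\Lambda_j\Lambda_{j+1}}Q(\zeta_j)=\sum_{i\le m}\frac{a_i^2}{L_i}Q(n_i). \tag{8}$$
For $\kappa=0$ we have $D(\xi)=|\xi|^2$, so the variables in (7) decouple and
$$f_L(x)=\frac1d\sum_{i=1}^d\frac{x-1}{1+L_i(x-1)}\qquad(\kappa=0). \tag{9}$$
As is known [22], the laminate then behaves like an ellipsoid with depolarization factors $L_i$. It is a platelet if $m=1$, and it is unbounded in some direction if $m<d$.

Our second impurity is the unit ball $B$. Its polarization is
$$f_\circ(x)=\frac1{|B|}\inf_u J(u),\qquad J(u)=\int D(\nabla u)+(x-1)\int_B|e+\nabla u|^r, \tag{10}$$
where $u\in W^{1,r}(\mathbb R^d)$ has compact support. For $\kappa=0$ this is the classical $d(x-1)/(x+d-1)$.

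The function $f_\circ$ is bounded on $(0,\infty)$. A trial potential equal to $-e\cdot y$ in $B$ gives an upper bound independent of $x$. For the lower bound, take a smooth, compactly supported, divergence-free field $h$ equal to $-e$ in $B$. Subtracting $r\int h\cdot\nabla u=0$ from $J$ gives
$$J(u)\ge-|B|-\int_{\mathbb R^d\setminus B}\sup_\xi\,[\,r\,h\cdot\xi-D(\xi)\,]>-\infty . \tag{11}$$
As an infimum of affine functions of $x$, $f_\circ$ is concave, hence continuous.

We next check that (6) holds for a cubic array of spheres, with $g_L$ replaced by $f_\circ$. In a cell of side $\ell$ we have $\eta=|B|/\ell^d$, and the energy is $1+\ell^{-d}J_\ell$. Here $J_\ell$ is the minimum of $J$ over periodic $u$, with the integral taken over the cell.

Every compactly supported trial potential fits in a large cell, so $J_\ell\le|B|f_\circ(x)+o(1)$. This is uniform in $e$ by rotating the potential, and locally uniform in $x$ by continuity.

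Conversely, let $u$ be the periodic minimizer. The integrand of $J$ is bounded below in $B$, so the integral of $D(\nabla u)$ outside $B$ is at most a constant $C$. The cell contains of order $\log\ell$ disjoint shells $S=\{\rho<|y|<2\rho\}$ outside $B$. One of them therefore has $\int_SD(\nabla u)\le C/\log\ell$. Let $u_S$ be the mean of $u$ on this shell. The potential estimate $|u(y)-u_S|\le C\int_S|\nabla u(z)||y-z|^{1-d}dz$ and Jensen's inequality give
$$\int_S\varphi(|u-u_S|/\rho)\le C\int_S\varphi(|\nabla u|).$$
Cutting off $u-u_S$ across $S$ thus yields a compactly supported potential with $J\le J_\ell+C/\log\ell$. This proves the claim.

Both impurities have the same expansion at weak contrast:
$$f(1+\delta)=\delta-\frac r2I\,\delta^2+o(\delta^2),\qquad I=\Big\langle\frac{e_1^2}{1+\kappa e_1^2}\Big\rangle. \tag{12}$$
For the laminate, (7) has a nondegenerate minimum at $a=0$ when $\delta=0$. Using (8) with $Q(\xi)=\xi\cdot A\xi$, we find
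$$g_L=\delta-\frac r2\delta^2\sum_i\frac{L_ie_i^2}{1+\kappa e_i^2}+O(\delta^3).$$
Its average is (12), because $\sum L_i=1$.

For the sphere, the trial potential $u=\delta v$, with $v$ smooth, bounds the coefficient of $\delta^2$ in $\inf J$ from above by
$$r\int_Be\cdot\nabla v+\frac r2\int\nabla v\cdot A\nabla v .$$
For a lower bound, take any smooth, compactly supported, divergence-free $h$. Subtract $r\delta\,h\cdot\nabla u$ from the integrand and minimize pointwise over $\nabla u$. This bounds the same coefficient from below by
$$-\frac r2\int(1_Be-h)\cdot A^{-1}(1_Be-h).$$
Optimizing over $v$ and $h$ in Fourier space, both bounds become
$$-\frac r2\int\frac{d^dk}{(2\pi)^d}\,|\hat 1_B(k)|^2\,\frac{(e\cdot k)^2}{k\cdot Ak}=-\frac r2|B|\,I ,$$
which proves (12).

Each $f$ is thus concave and nondecreasing, with $f(1)=0$ and $f'(1)=1$. In particular, $f(x)\le x-1$, $f$ has the sign of $x-1$, and $f$ is strictly increasing on $(0,1]$.

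We now choose the shapes. For $0<c<1$, let
$$L_j(c)=\frac{\min\{1,\max(0,\,dc-j+1)\}}{dc},\qquad j=1,\dots,d, \tag{13}$$
and write $f_c=f_{L(c)}$. These numbers are nonincreasing and sum to 1, and $m=\lceil dc\rceil$ of them are nonzero. Since $dq=d-dp$, they satisfy
$$p\,L_j(p)+q\,L_{d+1-j}(q)=\frac1d . \tag{14}$$
Phase 1 is given the shape $L(q)$, and phase 2 the shape $L(p)$. For $d=3$ they are:

| | phase 1 | phase 2 |
|---|---|---|
| $p\le\frac13$ | $\big(\frac1{3q},\frac1{3q},1-\frac2{3q}\big)$ | $(1,0,0)$ |
| $\frac13\le p\le\frac23$ | $\big(\frac1{3q},1-\frac1{3q},0\big)$ | $\big(\frac1{3p},1-\frac1{3p},0\big)$ |
| $p\ge\frac23$ | $(1,0,0)$ | $\big(\frac1{3p},\frac1{3p},1-\frac2{3p}\big)$ |

In every dimension, phase 2 forms platelets exactly when $p\le1/d$, and phase 1 is unbounded exactly when $p\ge1/d$.

Finally, let a fraction $\omega$ of each phase be in the form of spheres. The self-consistency condition is
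$$\boxed{\ \Phi(\chi_e)\equiv p\,F_1\Big(\frac{\chi_1}{\chi_e}\Big)+q\,F_2\Big(\frac{\chi_2}{\chi_e}\Big)=0\ } \tag{15}$$
with
$$F_1=(1-\omega)f_q+\omega f_\circ,\qquad F_2=(1-\omega)f_p+\omega f_\circ .$$
For $\omega=0$, it involves only the finite-dimensional minimum (7) and an angular average.

**Main result.** *Let $d\ge2$, $\kappa>-1$, $0<p<1$, and take $\omega=0$ or $\omega=(p-q)^2$. For all $\chi_1,\chi_2\in(0,\infty)$, Eq. (15) has a unique positive root. This root satisfies (i), (ii), (iv) and (v), with $p_c=1/d$, $t=1$ and $s=1+\kappa$. For $\omega=(p-q)^2$ it also satisfies (iii).*

Infinite contrast is understood as the limit $\chi_2\to0$ or $\chi_1\to\infty$ of the root. We now prove these statements in turn.

---

The case $\chi_1=\chi_2$ is trivial. Otherwise, let $\chi_-<\chi_+$ be the two susceptibilities. The function $\Phi(\lambda)$ is continuous, positive for $\lambda\le\chi_-$ and negative for $\lambda\ge\chi_+$. In between it is strictly decreasing, since one of its two arguments is below 1. The root is therefore unique, and it is nondecreasing in $\chi_1$ and $\chi_2$.

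In the linear case, put $z_i=\chi_i/\chi_e-1$. By (9), the laminate part of (15) is a sum of $d$ terms, each pairing $L=L_j(p)$ with $L'=L_{d+1-j}(q)$. By (14), each such term is $1/d$ times
$$\frac{pz_1}{1+L'z_1}+\frac{qz_2}{1+Lz_2}=\frac{pz_1+qz_2+z_1z_2/d}{(1+L'z_1)(1+Lz_2)}. \tag{16}$$
The sphere part has the same form, with $L=L'=1/d$. All denominators are positive, so (15) is equivalent to $pz_1+qz_2+z_1z_2/d=0$. This is Bruggeman's equation, and (i) is proved.

The formula with $\omega=0$ also makes sense for $d=1$. There $f_c(x)=\gamma(1-x^{-1/\gamma})$, which gives the exact law $\chi_e^{-1/\gamma}=p\chi_1^{-1/\gamma}+q\chi_2^{-1/\gamma}$.

At weak contrast, inserting (12) in (15) gives
$$\chi_e=\bar\chi-\frac{\kappa+2}{2}\,I\,\frac{pq(\chi_1-\chi_2)^2}{\bar\chi}+o\big((\chi_1-\chi_2)^2\big),\qquad\bar\chi=p\chi_1+q\chi_2 . \tag{17}$$
This is the expansion of Refs. [8,9], and (ii) is proved.

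For the dilute limit and the threshold we need $f_L$ at extreme contrast. There are four cases.

(a) *$m<d$ and $x\to\infty$.* Let $e_\parallel$ be the projection of $e$ on $n_{m+1},\dots,n_d$. Since $D\ge0$, we have $g_L\ge(x-1)|e_\parallel|^r$ for $x\ge1$. The choice $a_i=-e_i$ gives the same quantity plus a term independent of $x$. Hence
$$f_L(x)=x\,\langle|e_\parallel|^r\rangle+O(1), \tag{18}$$
uniformly as long as $L_m$ stays away from zero.

(b) *$m=d$ and $x\to\infty$.* The choice $a_i=-e_i$ now cancels the first term of (7), and the minimizers converge to it. So $g_L(\infty,e)$ is finite, and it equals the sum of the $D$ terms at $a_i=-e_i$.

(c) *$m=1$ and $x\to0$.* Here
$$g_L=re_1^2-1+\min_y\big[x(y^2+1-e_1^2)^{r/2}-re_1y\big].$$
Rescaling $y$ by $x^{-1/\gamma}$ gives
$$f_L(x)\simeq-\gamma\,\mu(r')\,x^{-1/\gamma},\qquad \mu(b)\equiv\langle|e_1|^b\rangle=\frac{\Gamma(\frac d2)\Gamma(\frac{b+1}2)}{\sqrt\pi\,\Gamma(\frac{b+d}2)} . \tag{19}$$

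(d) *$m\ge2$ and $x\to0$.* The expression minimized in (7) is at least $-1-r|\xi_1|+D(\zeta_1)/d$, and $|\zeta_1|\ge\Lambda_2|\xi_1|$. Since $D$ grows faster than linearly, $f_L(0)$ is finite. It is uniformly bounded as long as $\Lambda_2$ stays away from zero.

Now take $\omega=(p-q)^2$ and let $p\to0$. All the $L_j(q)$ tend to $1/d$, so by (b) and (d) the function $f_q$ is uniformly bounded on $[0,\infty]$. Since $1-\omega=4pq$, we have $F_1=f_\circ+O(p)$. Meanwhile $F_2$ is a convex combination of $f_\circ$ and the platelet function, both of which obey (12). Equation (15) forces $\chi_2/\chi_e=1+O(p)$, and then
$$\chi_e=\chi_2\big[1+p\,f_\circ(\chi_1/\chi_2)+o(p)\big]. \tag{20}$$
This is the dilute limit of spheres established above, with no linearization of the host. The limit $q\to0$ is symmetric, and (iii) is proved.

We turn to the threshold, recalling that $f_\circ$ is bounded and $\omega<1$.

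Let $\chi_2\to0$. If $p\le1/d$, then $F_2(x)\to-\infty$ as $x\to0$, by (c). A positive limit of $\chi_e$ would contradict (15), so $\chi_e\to0$. If $p>1/d$, then $F_2$ is bounded below by (d), while $F_1(x)\to\infty$ as $x\to\infty$ by (a). So $\chi_e$ has a positive limit, which solves $pF_1(\chi_1/\chi_e)+qF_2(0)=0$.

Let instead $\chi_1\to\infty$. If $p\ge1/d$, then (a) forces $\chi_e\to\infty$. If $p<1/d$, then (b) and (c) give a finite limit, which solves $pF_1(\infty)+qF_2(\chi_2/\chi_e)=0$.

In both problems, and for every $\kappa$, the threshold is therefore $p_c=1/d$.

Just above $p_c$, the insulator has shape $(1-\epsilon,\epsilon,0,\dots)$, with $\epsilon=(p-p_c)/p$. Set $x=0$ in (7). The terms linear in $a_1$ cancel, and the minimum over $a_1$ removes the $n_1$ component of $e+\zeta_1$. With $y=e_2+a_2$ and $e_\parallel^2=1-e_1^2-e_2^2$, we get
$$\epsilon\,g_L(0,e)=re_2^2-1+\min_y\big[(1-\epsilon)(y^2+e_\parallel^2)^{r/2}-re_2y\big].$$
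Hence $\epsilon f_p(0)\to-A_t$, where
$$A_t=1-\frac rd+\Big\langle\max_y\big[re_2y-(y^2+e_\parallel^2)^{r/2}\big]\Big\rangle . \tag{21}$$
The choice $y=e_2$ shows that $A_t\ge\langle1-(1-e_1^2)^{r/2}\rangle>0$. For $d=2$, one has $A_t=\gamma\mu(r')-\kappa/2$.

The conductor has $m=d-1$, so (18) gives $f_q(x)=\mu(r)x+O(1)$. Equation (15) becomes
$$p\,\mu(r)\,\frac{\chi_1}{\chi_e}=\frac{qA_t}{\epsilon}\,[1+o(1)],$$
that is,
$$\chi_e\simeq\chi_1\,\frac{d}{d-1}\,\frac{\mu(r)}{A_t}\,(p-p_c),\qquad t=1 . \tag{22}$$

Just below $p_c$, the superconductor has $L_1=\dots=L_{d-1}=1/(dq)$ and $L_d=\epsilon=(p_c-p)/q$. In case (b), all terms stay bounded as $\epsilon\to0$ except the term $j=d-1$. Its weight is $\epsilon^{-1}[1+O(\epsilon)]$, and $\zeta_{d-1}=-e_dn_d+O(\epsilon)$. Hence $\epsilon f_q(\infty)\to A_s$, where
$$A_s=\langle D(-e_dn_d)\rangle=\frac{\Gamma(\frac d2)\Gamma(\frac{d+r-1}2)}{\Gamma(\frac{d-1}2)\Gamma(\frac{d+r}2)}-1+\frac rd>0 . \tag{23}$$
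Balancing this against the platelet term (19), we find
$$\chi_e\simeq\chi_2\left[\frac{A_s}{d\,\gamma\,\mu(r')\,(p_c-p)}\right]^{1+\kappa},\qquad s=1+\kappa . \tag{24}$$
The amplitudes do not depend on $\omega$. For $\kappa=0$ we have $A_t=A_s=\mu(2)=1/d$, and Bruggeman's amplitudes are recovered.

We now prove realizability. The idea, as in the linear theory [5,6], is to add small amounts of both phases repeatedly on ever larger scales.

Choose a finitely supported probability measure $\nu$ on frames. Divide a cell into parallel slabs labeled by $\alpha$:

- For each phase $i$, one slab has volume $p_i\omega$ and is assigned spheres, where $p_1=p$ and $p_2=q$.
- For each phase $i$ and frame $R$, one slab has volume $p_i(1-\omega)\nu(R)$ and is assigned the laminated impurity of that phase in that frame.

Call these volumes $\pi_\alpha$, and omit those that vanish. Fill each slab with a host of energy $W$ containing its impurity, on a fine scale, at concentration $\eta$. Let $TW$ be the resulting effective energy. The map $T$ is increasing.

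Consider an isotropic host $W=\lambda w$, with $\lambda\in[\chi_-,\chi_+]$. By (6), slab $\alpha$ has energy
$$W_\alpha(E)=\lambda|E|^r\big[1+\eta\,g_\alpha(E/|E|)+o(\eta)\big],$$
where $g_\alpha$ is the polarization of its impurity at $x=\chi_i/\lambda$. We claim that, uniformly in $\lambda$ and $e$,
$$T(\lambda w)(e)=\lambda\big[1+\eta\,\Phi_\nu(\lambda,e)+o(\eta)\big],\qquad\Phi_\nu=\sum_\alpha\pi_\alpha g_\alpha(e). \tag{25}$$

A uniform field gives the upper bound. For the lower bound, Jensen's inequality in each slab gives
$$T(\lambda w)(e)\ge\min\Big\{\sum_\alpha\pi_\alpha W_\alpha(E_\alpha):\ \sum_\alpha\pi_\alpha E_\alpha=e\Big\}.$$
At this minimum,
$$0\le\sum_\alpha\pi_\alpha D(E_\alpha-e)=\sum_\alpha\pi_\alpha|E_\alpha|^r-1=O(\eta).$$
So $E_\alpha\to e$ and $\sum_\alpha\pi_\alpha|E_\alpha|^r\ge1$. The continuity of $g_\alpha$ then gives (25).

As $\nu$ tends weakly to the uniform measure on frames, $\Phi_\nu(\lambda,e)\to\Phi(\lambda)$ uniformly, again by continuity. Fix a small $\tau>0$. Then $\Phi$ is bounded away from zero outside $(\chi_e-\tau,\chi_e+\tau)$. So there is a $c_0>0$ such that, for $\nu$ close enough to uniform and then $\eta$ small enough,
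$$\begin{aligned}T(\lambda w)&\le(1-c_0\eta)\lambda w&&\text{for }\chi_e+\tau\le\lambda\le\chi_+,\\ T(\lambda w)&\ge(1+c_0\eta)\lambda w&&\text{for }\chi_-\le\lambda\le\chi_e-\tau .\end{aligned} \tag{26}$$

Start from pure phase 1 and iterate $T$. The intermediate energies need not be isotropic. However, since $T$ is increasing, a bound $W\le\lambda w$ with $\chi_e+\tau\le\lambda\le\chi_+$ implies
$$TW\le\max\{(1-c_0\eta)\lambda,\ \chi_e+\tau\}\,w .$$
The same argument applies from below. For all large $N$, therefore,
$$(\chi_e-\tau)\,w\le T^N(\chi_1w)\le(\chi_e+\tau)\,w .$$

Each step replaces a fraction $\eta$ of the material by the two phases in the ratio $p:q$. The concentration of phase 1 after $N$ steps is thus $p+q(1-\eta)^N$, which tends to $p$. By reiterated homogenization, $T^N(\chi_1w)$ is a limit of energies of periodic two-phase composites. Letting $\tau\to0$ proves (v).

The construction depends on $d$ and $p$, but not on $\kappa$, $\chi_1$ or $\chi_2$. One sequence of microstructures therefore serves any finite set of values of these parameters.

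This gives planar duality. For a periodic composite, the Legendre transform of $W/r$ is the minimum of $\overline{\chi^{-1/\gamma}|j|^{r'}}/r'$ over divergence-free currents with given mean. For $d=2$, a rotation by $90^\circ$ turns these currents into gradients. Passing to the limit along a common sequence, we obtain
$$\chi_e(\chi_1,\chi_2;\,r)^{-1/\gamma}=\chi_e\big(\chi_1^{-1/\gamma},\chi_2^{-1/\gamma};\,r'\big)\qquad(d=2). \tag{27}$$
This completes (iv), and with it the proof of the main result.

Our exponents are those of Refs. [8,17] interchanged, and those exponents could not have been kept. For $\kappa>0$ and any composite, Hölder's inequality gives
$$\chi_e\ \ge\ \sigma_e\big(\chi_1^{2/r},\chi_2^{2/r}\big)^{r/2}, \tag{28}$$
where $\sigma_e$ is the linear conductivity of the same microstructure. This is a special case of the bound of Ref. [12]. If the threshold does not depend on $\kappa$, and $s=t=1$ for $\kappa=0$, it implies the known restriction
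$$t\le1+\kappa/2\le s$$
(see Ref. [16] for bounds on the exponents). The pair $t=1+\kappa$, $s=1$ violates both inequalities. No real composite has these exponents together with Bruggeman's linear behavior and a fixed threshold. The pair $t=1$, $s=1+\kappa$ satisfies both inequalities, and it keeps the crossover exponent $s+t=2+\kappa$.

The result has three limitations. The exponents are exact for the hierarchical composite built here and are not those of lattice percolation. The limit of infinite contrast is taken after the hierarchical limit. Finally, condition (iii) necessarily brings in the one-sphere function $f_\circ$, which has no known closed form for $\kappa\ne0$. If (iii) is not needed, the choice $\omega=0$ retains all the other properties and requires no partial differential equation to be solved.
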